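\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mat}{\mathrm{M}}

\title{A short proof of Kim's descent theorem for Novikov rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dongryul Kim proved that, for every commutative ring $A$ and every additive
submonoid $\Gamma\subseteq\mathbb R$, finite projective modules with descent
data over the Novikov ring $A(\!(t^\Gamma)\!)$ descend to $A$. We prove this in
full generality by a one-page matrix computation. A geometric series separates
the variables of the cocycle, $\Phi(t,u)=X(t)Y(u)$. The constant term of $YX$ is
then an idempotent matrix over $A$, and its image is the descended module.
\end{abstract}

\maketitle

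\section{Introduction}

\subsection*{The theorem}
Let $A$ be a commutative ring and $\Gamma\subseteq\mathbb R$ an additive
submonoid. For a \emph{weight} $s\in\mathbb R_{>0}^m$, the \emph{$s$-degree} of
a monomial $t_1^{d_1}\cdots t_m^{d_m}$ is $\sum_i s_id_i$. The Novikov ring
$R_m=A(\!(t_1^\Gamma,\dots,t_m^\Gamma)\!)$ consists of the formal series with
coefficients in $A$ and exponents in $\Gamma$ that satisfy the following
condition.
\begin{enumerate}
\item[(F)] For every weight $s$ and every $C\in\mathbb R$, only finitely many
nonzero terms have $s$-degree less than $C$.
\end{enumerate}
Given two such series, only finitely many pairs of their nonzero terms have
$s$-degrees adding up to less than $C$. So the product is defined and satisfies
(F). We put $R_0=A$ and $R=R_1$, and call the first three variables $t,u,v$.

Let $\pi_1^*,\pi_2^*\colon R\to R_2$ send $f$ to $f(t)$ and $f(u)$. Let
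$\pi_{12}^*,\pi_{13}^*,\pi_{23}^*\colon R_2\to R_3$ send $g$ to $g(t,u)$,
$g(t,v)$ and $g(u,v)$. The same symbols denote base change of modules. A
\emph{descent datum} is a finite projective $R$-module $M$ with an $R_2$-linear
isomorphism $\varphi\colon\pi_1^*M\to\pi_2^*M$ satisfying the cocycle condition
\[
  \pi_{13}^*\varphi=\pi_{23}^*\varphi\circ\pi_{12}^*\varphi .
\]
A morphism $(M,\varphi)\to(M',\varphi')$ is an $R$-linear map $f\colon M\to M'$
with $\varphi'\circ\pi_1^*f=\pi_2^*f\circ\varphi$.

\begin{theorem}[{Kim \cite[Theorems 1.1 and 4.9]{Kim}}]\label{thm:main}
The functor $P\mapsto(P\otimes_AR,\id)$ is an equivalence from the category of
finite projective $A$-modules to the category of descent data.
\end{theorem}

In general $R_2$ is much larger than $R\otimes_AR$, so the classical descent
theorems do not apply.

\subsection*{Previous work}
To my knowledge, Kim's is the only proof of Theorem~\ref{thm:main} in the
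literature. Full faithfulness is easy. His proof of essential surjectivity
\cite[\S\S3--4]{Kim} starts with $\Gamma=\mathbb R$ and embeds descent data in a
category of ``Novikov isocrystals''. He treats algebraically closed fields by an
argument of Dieudonn\'e--Manin type. He then passes in turn to products of such
fields, to reduced rings, to all rings by deformation theory, and finally to all
$\Gamma$. The proof also uses descent along universally injective ring maps.

From the case $\Gamma=\mathbb Z[1/p]$, Kim deduces that
$\operatorname{Spec}A$ and $\operatorname{Spd}A$ have the same vector bundles
and the same finite \'etale covers when $A$ is a perfect $\mathbb F_p$-algebra
\cite[\S5]{Kim}. He reports that Gleason has announced another proof of the
finite \'etale statement. G\"uthge \cite[\S4.1]{Gut} extends the perfect case to
Witt vector bundles, taking Kim's theorem as an input.

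\subsection*{What is new}
We give a direct proof of essential surjectivity that treats all $A$ and all
$\Gamma$ at once. It has no case distinctions and quotes no results. Its only
tools are the three operations on series in Section~\ref{sec:ops}, and it
produces the descended module by an explicit formula. The same proof works for
noncommutative $A$ and under a weaker convergence condition
(Theorem~\ref{thm:more}).

Two classical ideas lie behind it. Applying a linear functional to the cocycle
identity to produce invariant elements is the standard device for descent along
a ring map that splits as a map of modules; compare \cite{Mes} and
\cite[Tag 08WE]{Stacks}. Truncating an expansion and inverting the error by a
geometric series is the usual way to show that a compact projector has finite
rank; see \cite{Serre} for nonarchimedean Riesz theory. What connects the two
here is that series in $R_2$ can be restricted to the diagonal $t=u$.

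\section{Three operations on series}\label{sec:ops}

\noindent\textbf{(a) Renaming and identifying variables.}
\emph{For any map $\sigma\colon\{1,\dots,m\}\to\{1,\dots,k\}$, the substitution
$t_i\mapsto t_{\sigma(i)}$ is a ring homomorphism $R_m\to R_k$.}

The $s$-degree of the image of a monomial is the degree of that monomial for the
weight $(s_{\sigma(1)},\dots,s_{\sigma(m)})$. Hence each coefficient of the
image of a series is a finite sum, and the image satisfies (F). Compatibility
with products, and with composition of substitutions, holds for monomials. It
therefore holds in general, since only finitely many terms contribute to each
coefficient.

\medskip
\noindent\textbf{(b) Taking coefficients.}
\emph{For $d\in\Gamma$, taking the coefficient of $t_m^d$ is an
$R_{m-1}$-linear map $R_m\to R_{m-1}$. The same holds for any other variable.}

The coefficient satisfies (F) for $(s_1,\dots,s_{m-1})$ because the series
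satisfies it for $(s_1,\dots,s_{m-1},1)$. The map is linear because multiplying
by a series that does not involve $t_m$ leaves the exponents of $t_m$ unchanged.
For $d=0$ we call this coefficient the \emph{constant term} in $t_m$.

\medskip
\noindent\textbf{(c) Geometric series.}
\emph{If only positive exponents occur in $N\in\Mat_n(R)$, then $1-N$ is
invertible in $\Mat_n(R)$.}

By (F), all exponents in $N$ are at least some $\eta>0$. Those in $N^k$ are then
at least $k\eta$. So $\sum_{k\ge0}N^k$ defines an element of $\Mat_n(R)$, and it
is inverse to $1-N$.

\medskip
We apply (a) and (b) to matrices entry by entry. None of the three operations
requires $\Gamma$ to be a group or to contain a positive element.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A morphism $(R^a,\id)\to(R^b,\id)$ is a matrix $f$ over $R$ with $f(t)=f(u)$.
Taking the constant term in $u$ shows that these are exactly the matrices over
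$A$. So the functor is fully faithful on finite free modules. Being additive, it
is fully faithful on their direct summands. It remains to descend a given datum
$(M,\varphi)$.

\subsection*{Step 1: write the datum as a matrix}
Write $M=eR^n$ with $e\in\Mat_n(R)$ idempotent. Then $\pi_1^*M=e(t)R_2^n$ and
$\pi_2^*M=e(u)R_2^n$. Let $\Phi(t,u)\in\Mat_n(R_2)$ be the matrix of
$x\mapsto\varphi^{-1}(e(u)x)$. This definition and the cocycle condition give
\begin{equation}\label{eq:cocycle}
  \Phi(t,u)\,e(u)=\Phi(t,u),\qquad \Phi(t,u)\,\Phi(u,v)=\Phi(t,v).
\end{equation}
The base change of $\varphi^{-1}$ along the substitution $u=t$ is an
automorphism of $M$. It is idempotent, as we see by putting $u=v=t$ in
\eqref{eq:cocycle}. Hence it is the identity, which means that
\begin{equation}\label{eq:diag}
  \Phi(t,t)=e(t).
\end{equation}

\subsection*{Step 2: separate the variables}
For $d\in\Gamma$, let $X_d(t)\in\Mat_n(R)$ be the coefficient of $u^d$ in
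$\Phi(t,u)$. Taking the coefficient of $v^d$ in the second identity of
\eqref{eq:cocycle} gives
\begin{equation}\label{eq:inv}
  \Phi(t,u)\,X_d(u)=X_d(t).
\end{equation}
By (F), only finitely many monomials $t^cu^d$ with $c+d\le0$ occur in $\Phi$.
Let $D$ be the finite set of their exponents $d$. Then every monomial occurring
in $\Phi(t,u)-\sum_{d\in D}X_d(t)u^d$ has positive total degree. Putting $t=u$
and using \eqref{eq:diag}, we see that only positive exponents occur in
\[
  N(u):=e(u)-\sum_{d\in D}X_d(u)\,u^d .
\]
So $1-N$ is invertible by (c). By \eqref{eq:cocycle} and \eqref{eq:inv},
\[
  \Phi(t,u)\bigl(1-N(u)\bigr)
  =\sum_{d\in D}\Phi(t,u)\,X_d(u)\,u^d
  =\sum_{d\in D}X_d(t)\,u^d .
\]
Put $r=n|D|$. Let $X$ be the $n\times r$ matrix over $R$ formed by the row of
blocks $X_d$, for $d\in D$. Let $Y$ be the $r\times n$ matrix over $R$ formed by
the column of blocks $t^d(1-N(t))^{-1}$, in the same order. The last display and
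\eqref{eq:inv} become
\begin{equation}\label{eq:sep}
  \Phi(t,u)=X(t)\,Y(u),\qquad \Phi(t,u)\,X(u)=X(t).
\end{equation}

\subsection*{Step 3: take constant terms}
Let $Q=YX\in\Mat_r(R)$, and let $q\in\Mat_r(A)$ be its constant term. By
\eqref{eq:sep}, and then by multiplying on the left by $Y(t)$, we have
\[
  X(t)\,Q(u)=X(t),\qquad Q(t)\,Q(u)=Q(t).
\]
The constant term in $u$ of the first identity is $Xq=X$. The constant term in
$t$ of the second is $qQ=q$, and the constant term of this is $q^2=q$. Thus
$P:=qA^r$ is a finite projective $A$-module, with $P\otimes_AR=qR^r$. Moreover,
\[
  X\cdot qY=XY=\Phi(t,t)=e,\qquad qY\cdot X=qQ=q .
\]
In particular $eX=Xq=X$. So $X\colon qR^r\to eR^n=M$ is an isomorphism, with
inverse $qY$. Finally, the second identity of \eqref{eq:sep} says that
$\varphi^{-1}\circ\pi_2^*X=\pi_1^*X$. Therefore $X$ is an isomorphism of descent
data $(P\otimes_AR,\id)\to(M,\varphi)$. \qed

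\section{Complements}

\begin{example}
The matrix $Q$ itself need not be constant. Let $k$ be a field, and take
$A=k[\varepsilon]/(\varepsilon^2)$, $\Gamma=\mathbb Z$, $M=R$ and
$\Phi=1+\varepsilon t^{-1}-\varepsilon u^{-1}$. Then $D=\{0,-1\}$ and $N=0$, and
\[
  X=\begin{pmatrix}1+\varepsilon t^{-1}&-\varepsilon\end{pmatrix},\quad
  Y=\begin{pmatrix}1\\ t^{-1}\end{pmatrix},\quad
  Q=\begin{pmatrix}1+\varepsilon t^{-1}&-\varepsilon\\
     t^{-1}+\varepsilon t^{-2}&-\varepsilon t^{-1}\end{pmatrix},\quad
  q=\begin{pmatrix}1&-\varepsilon\\0&0\end{pmatrix}.
\]
Here $P$ is free on the first standard basis vector, which $X$ sends to the
invariant generator $1+\varepsilon t^{-1}$ of $M$.
\end{example}

The proof uses less than the hypotheses of Theorem~\ref{thm:main} provide. Let
$\widehat R_m\supseteq R_m$ be the ring obtained by imposing (F) only for the
weight $(1,\dots,1)$. Then $\widehat R_1=R$, but in general
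$\widehat R_2\ne R_2$. For example, if $\Gamma=\mathbb Z$ and $A\neq0$, then
$\sum_{k\ge0}t^{-k}u^{2k}$ lies in $\widehat R_2$ and not in $R_2$.

\begin{theorem}\label{thm:more}
Theorem~\ref{thm:main} holds for every associative unital ring $A$, where the
monomials are central and modules are right modules. In this generality it also
holds with $\widehat R_2,\widehat R_3$ in place of $R_2,R_3$ in the definition
of the category of descent data.
\end{theorem}

\begin{proof}
The proofs of (a), (b) and (c) do not use commutativity of $A$, and the map in
(b) is linear on both sides. They also apply to the rings $\widehat R_m$,
because the auxiliary weights in (a) and (b) have all entries equal to $1$
whenever $s$ does. In Section~\ref{sec:proof}, matrices act from the left on
right modules of column vectors, and no two factors are ever interchanged. Apart
from (a)--(c), that section uses (F) only to show that $D$ is finite, which
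needs only the weight $(1,1)$. So the proof applies word for word.
\end{proof}

\end{document}
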